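\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\FE}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\fr}{\operatorname{fr}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\title{Determinantal spanning forests from a rule of signs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a direct proof of Kenyon's theorem that a periodic planar graph, with or without masses, carries a determinantal Gibbs measure on spanning forests for each slope in its Newton polygon, with free energy dual to the Ronkin function. The proof rests on the signs of the terms of the laplacian determinant on a torus, and uses no dimer theory.

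One concentration inequality gives both the kernel and the uniqueness of the measure at interior slopes. On the boundary of the polygon we show that uniqueness can fail. We also recover the Harnack property of the spectral curve and the decay of correlations.
\end{abstract}

\tableofcontents

\section{Introduction}

Spanning trees have been counted by means of the laplacian since Kirchhoff, and Burton and Pemantle \cite{BP} showed that the same operator makes the edges of a random spanning tree a determinantal process. Kenyon \cite{K} discovered that on a periodic planar graph this process is the center of a two-parameter family. The other members are forests crossed by infinitely many parallel bi-infinite paths. The parameter, called the \emph{slope}, records the direction and density of these paths. We give here a simpler proof of his theorem.

Let $\G$ be a connected, locally finite, $\Z^2$-periodic plane graph with finite quotient. It carries periodic conductances $c>0$ and periodic masses $M\ge0$. Let $P(z,w)=\det(\Delta(z,w)+D_M)$ be its characteristic polynomial and $N$ the Newton polygon of $P$. For $\xi=(x,y)$, the \emph{Ronkin function} $R(\xi)$ is the mean of $\log|P|$ on the torus $\T_\xi=\{|z|=e^x,\ |w|=e^y\}$. Its Legendre dual is
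$$\sigma(\rho)=\inf_{\xi\in\R^2}\,\big(R(\xi)-\xi\cdot\rho\big).$$
The following is Theorem 1.3 of \cite{K}; the remaining definitions are in Section \ref{background}.

\begin{theorem}\label{main}
For each $\rho\in N$ there is a translation-invariant Gibbs measure $\mu_\rho$ on $M$-weighted rooted spanning forests of $\G$ with slope $\rho$. It is determinantal and its free energy is $\sigma(\rho)$. For $\rho\neq0$ all its infinite components are bi-infinite. For $\rho=0$ it has one infinite component if $M\equiv0$, and none otherwise.

If $\rho$ is in the interior of $N$, then $\mu_\rho$ is the only translation-invariant Gibbs measure with slope $\rho$. Its kernel is the matrix $K^\xi$ of \eqref{kernel}, for any $\xi$ with $\nabla R(\xi)=\rho$.
\end{theorem}

The slope is meant almost surely, since otherwise mixtures would defeat uniqueness. The statement in \cite{K} asserts uniqueness on $\partial N$ as well, but there it is false. On the square grid, take a stationary sequence $X_k\in\{(1,0),(0,1)\}$ and join each vertex $(i,j)$ to $(i,j)+X_{i+j}$. The resulting staircases admit no local change preserving their connections (see Section \ref{boundary}), so their law is Gibbs. An alternating sequence and a sequence of fair coin tosses give two different ergodic measures of slope $(\frac12,\frac12)$.

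With little extra work we obtain Theorem 1.4 of \cite{K}, with the decay statement for interior slopes.

\begin{theorem}\label{harnack}
The curve $P=0$ is invariant under $(z,w)\mapsto(1/z,1/w)$ and is a simple Harnack curve: it meets each $\T_\xi$ in at most one real point or one pair of conjugate points. For $\rho$ in the interior of $N$, edge covariances at distance $r$ under $\mu_\rho$ are $O(r^{-2})$. If $\rho\in\Z^2$ they decay exponentially, unless the curve has a real node on a torus $\T_\xi$ with $\nabla R(\xi)=\rho$.
\end{theorem}

The proof in \cite{K} obtains the Harnack property from the massless case \cite{GK}, using minimal graphs and following a divisor along a deformation as in \cite{KO}. It then extracts the measures from the torus using the dimer asymptotics of \cite{KOS}. Sun \cite{Sun} treated $M\equiv0$ by Temperley's bijection. The shortest route we know to the massive Harnack property is through the work of Rey \cite{Rey}, who relates $P$ to a dimer polynomial by a Doob transform. All of these rest on \cite{KOS}. For dimers, uniqueness at a given slope is a theorem of Sheffield \cite{Sh}, proved by cluster swapping. For massive forests in the plane we have not found a proof of uniqueness in the arXiv version of \cite{K} or elsewhere.

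We use none of these results. On any torus, the sign of a term of the laplacian determinant depends only on the parity of its exponent. This has two consequences. First, it gives an inequality for Jensen means which controls the zeros of $P$, so that the transfer current is integrable on every $\T_\xi$ (Section \ref{zeros}). Second, the terms never cancel, so the partition function is essentially a Mahler measure, \emph{for arbitrary conductances}. Perturbing the conductances on a sparse set then shows that every pattern occurs with its determinantal frequency, outside an event of probability $e^{-cn^2}$ (Section \ref{torus}). This bound survives a change of boundary conditions, and so it identifies every Gibbs measure of the given slope (Section \ref{gibbs}).

Several ingredients are borrowed. The sign pattern is the familiar one for dimers on a torus. Lemma \ref{jensen} is a scalar form of the Perron--Frobenius argument in \cite[\S5]{KOS}, where covers are also used to make $z$ real. Nisse \cite{Nisse} recently studied the opposite implication, from the Harnack property to the signs. The patching of height functions follows \cite{CKP,Sh}, the rounding in Lemma \ref{polygon} is from \cite{K}, and the counting in Lemma \ref{structure} is that of Burton and Keane \cite{BK}. We do not treat the strip graphs or limit shapes of \cite{K}.

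\section{Background}\label{background}

\subsection{Forests and measures}

We regard a root at a vertex $v$ with $M_v>0$ as an edge of conductance $M_v$ from $v$ to an extra \emph{ghost} vertex. Edges and roots together are called \emph{bonds}. A \emph{forest} is a set of bonds whose edges contain no cycle, with exactly one root in each finite component and none in an infinite one. The weight $\wt(\eta)$ of a finite set of bonds is the product of their conductances, and the weight of a family of such sets is the sum of their weights. We label bonds as $(e,a)$, with $e$ in a fundamental domain and $a\in\Z^2$. Let $B_n$ consist of those with $a\in[0,n)^2$.

A measure is \emph{determinantal} with kernel $K$ if every finite set $S$ of bonds is present with probability $\det K_S$. The boundary of a finite induced subgraph $H$ consists of the ghost and the vertices with a neighbor outside $H$. A measure on forests is \emph{Gibbs} if, given the bonds outside $H$ and the connections made inside $H$ between boundary vertices, the possible completions have probability proportional to their weight. A weak limit of invariant Gibbs measures is again one. Indeed the Gibbs property compares cylinder sets, and the limit could fail to be a forest only by having an infinite component with exactly one root, which invariance forbids.

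Call two forests \emph{equivalent} if they differ in finitely many bonds and join the same pairs of ends. This holds exactly when they make the same connections in every large enough box. (Let the box contain the finite components of their intersection that touch a changed bond, and all paths of their intersection between changed bonds.) So the Gibbs property says that, given the bonds outside a finite set, equivalent completions have probabilities proportional to their weights.

For invariant $\mu$ put $\FE_n(\mu)=\sum_{\eta\subset B_n}\mu(\eta)\log(\wt(\eta)/\mu(\eta))$, where $\mu(\eta)$ is the probability that $F\cap B_n=\eta$. The \emph{free energy} is $\FE(\mu)=\lim n^{-2}\FE_n(\mu)$. For ergodic $\mu$ it is the growth rate of the total weight of the patterns typically seen in $B_n$. By subadditivity of entropy the limit is an infimum, so $\FE$ is upper semicontinuous. Jensen's inequality, applied on a set $\A_n$ of patterns and on its complement, gives
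\be\label{typical}
\mu(\A_n)\to1\quad\Longrightarrow\quad\log\wt(\A_n)\ge n^2\FE(\mu)-o(n^2).
\ee

\subsection{The laplacian and its signs}

Orient the edges, and let $d$ be the difference operator from vertices to bonds, with functions taken to vanish at the ghost. If $C$ is the diagonal matrix of conductances, then $L=d^*Cd=\Delta+D_M$. For $\zeta=(z,w)$, let $L(\zeta)$ be the action of $L$ on functions with $g(v+a)=\zeta^ag(v)$, and define $d(\zeta)$ likewise. Then $P=\det L(\zeta)$ and $L(1/\zeta)=L(\zeta)^t$. Put $K(\zeta)=Cd(\zeta)L(\zeta)^{-1}d(1/\zeta)^t$ and
\be\label{kernel}
K^\xi_{(e,a),(e',a')}=\int_{\T_\xi}K(\zeta)_{e,e'}\,\zeta^{a-a'}.
\ee
Integrals over tori are with respect to Haar probability measure.

Let $\Lambda\subset\Z^2$ be a sublattice with basis $a,b$. The characteristic polynomial $P_\Lambda(Z,W)$ of $\G/\Lambda$ is the product of the $P(\zeta)$ with $(\zeta^a,\zeta^b)=(Z,W)$. For $\Lambda=n\Z^2$ we write $\G_n$ and $P_n$. Each row of $L$ is a sum over the bonds leaving a vertex, and expanding the determinant row by row gives Forman's formula \cite{Forman,Kb}
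\be\label{forman}
P_\Lambda(\zeta)=\sum\ \prod_{\text{chosen bonds}}c\ \prod_{\text{cycles }\gamma}\big(1-\zeta^{[\gamma]}\big).
\ee
The sum is over all ways to choose one outgoing bond at each vertex of $\G/\Lambda$. The formula holds for any conductances on $\G/\Lambda$, even if $c_{uv}\ne c_{vu}$.

\begin{lemma}\label{signs}
When \eqref{forman} is multiplied out, a term $Z^iW^j$ has a plus sign if $i$ and $j$ are both even, and a minus sign otherwise.
\end{lemma}

\begin{proof}
A contractible cycle contributes $0$. Disjoint noncontractible cycles on a torus have the same primitive class $q$ up to sign. A resulting term $\zeta^{rq}$ has sign $(-1)^r$, and $rq\in2\Z^2$ exactly when $r$ is even.
\end{proof}

A \emph{torus forest} on $\G_n$ is a set of bonds in which each component is a rooted tree, or has no root and exactly one cycle, which is noncontractible. If $F$ has $k$ cycles of class $\pm q$, its \emph{class} is $[F]=\pm kq$. For symmetric conductances \eqref{forman} becomes
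\be\label{sum}
P_n(\zeta)=\sum_F\wt(F)\,(2-\zeta^q-\zeta^{-q})^k .
\ee
There is no cancellation, so the Newton polygon $nN$ of $P_n$ is the convex hull of the classes. Any nonempty family of disjoint noncontractible cycles extends to a torus forest. Since $\G$ is connected, $\G_1$ has cycles in two independent classes, so $N$ has nonempty interior.

\subsection{Height functions and slope}

Two faces of $\G$ are \emph{adjacent} if they share a vertex. A \emph{height function} is a real function $h$ on faces that changes by at most $1$ between adjacent faces. If $h$ is integer valued, its \emph{level line} $\Gamma_j(h)$ is the set of edges separating $\{h\ge j\}$ from $\{h<j\}$. Level lines have even degrees, and different level lines share no vertex. Choose periodically a point $p(f)$ in each face $f$, and write $(s,t)\wedge(a_1,a_2)=sa_2-ta_1$.

\begin{lemma}\label{polygon}
A point $\rho$ is in the interior of $N$ if and only if there is a function $\ell$ on faces with $\ell(f+a)=\ell(f)+\rho\wedge a$ that changes by less than $1$ between adjacent faces. Moreover, if an integer height function satisfies $h(f+na)=h(f)+q\wedge a$ with $q\in\Z^2\setminus0$, then its level lines contain disjoint cycles of $\G_n$ of total class $q$.
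\end{lemma}

\begin{proof}
Write $q=kq_0$ with $q_0$ primitive. Modulo $nq_0$, each $\Gamma_j(h)$ is a finite graph separating the two ends of a cylinder, so it contains a simple cycle around the cylinder. Other translations in $n\Z^2$ shift $j$ by nonzero multiples of $k$. Hence the cycles for $j=1,\dots,k$ project to disjoint simple cycles of $\G_n$.

Given $\ell$, and $q/n$ close to $\rho$, this applies to
\be\label{linear}
h=\lfloor\ell+(q/n-\rho)\wedge p\rfloor
\ee
and shows that $q/n\in N$. So $\rho$ is interior. Conversely, the cycles of a torus forest on $\G_1$ are the level lines of a height function. Averaging these functions gives one for each slope in $N$, and scaling by a factor less than $1$ gives $\ell$.
\end{proof}

A \emph{trunk} of a forest is a bi-infinite path in it. For a forest whose components have at most two ends, a \emph{labelling} is an integer height function each of whose nonempty level lines is a trunk. It is \emph{complete} if every trunk occurs. The forest has \emph{slope} $\rho=(s,t)$ if it has a complete labelling with $h(f+a)=\rho\wedge a+o(|a|)$. Thus the trunks have density $|s|$ per unit vertical length and $|t|$ per unit horizontal length, and $\rho$ is defined up to sign.

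\begin{lemma}\label{structure}
Under any invariant measure, almost every forest has a slope. If the slope is nonzero, every infinite component has two ends.
\end{lemma}

\begin{proof}
No component has three ends, since the number of vertices in an $n\times n$ box where three rays diverge is $O(n)$ \cite{BK}. Remove the infinite components from the plane and call the remaining connected parts \emph{regions}. A component with one or two ends has that many sides, each bordered by one region. So regions and infinite components are the vertices of a tree under incidence.

Suppose that with positive probability a region borders three components. Then the box contains on average at least $cn^2$ disjoint tripods, each drawn in a region with its feet on three different infinite components. If $T$ is the number of tripods and $V=O(n)$ the number of infinite components meeting the box, Euler's bound for planar bipartite graphs gives $3T\le2(T+V)$, a contradiction.

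So the tree is a path, and numbering the regions along it gives a complete labelling. With a random choice of sign its increments are stationary and bounded, and the ergodic theorem gives a slope. If the slope is nonzero the path is infinite in both directions, so it has no leaves.
\end{proof}

\section{Zeros of the characteristic polynomial}\label{zeros}

\begin{theorem}\label{integrable}
For every $\xi$, the matrix $K(\zeta)$ is integrable on $\T_\xi$ and $R$ is differentiable at $\xi$.
\end{theorem}

Lemmas \ref{jensen}--\ref{node} use only Lemma \ref{signs} and the fact that $N$ has interior. They therefore hold for every $P_\Lambda$, in every basis, and for positive asymmetric conductances.

\subsection{Jensen means}

Fix $\xi=(x,y)$. Let $\phi(\theta)$ be the mean of $\log|P(e^{x+i\theta},w)|$ on $|w|=e^y$. This function is even, integrable and upper semicontinuous. Let
$$\Phi_k(\theta)=\frac1k\sum_{r=1}^k\phi(\theta+2\pi r/k).$$

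\begin{lemma}\label{jensen}
If $P(e^{x+i\theta},w_0)=0$, then
$$\Phi_k(\theta)\le\min\{\Phi_k(0),\Phi_k(\pi/k)\}+\frac1k\big|y-\log|w_0|\big|.$$
\end{lemma}

\begin{proof}
Replacing $P$ by $P_{k\Z\times\Z}$, we may take $k=1$. Let $c_{j,n}(z)$ be the coefficient of $W^j$ in $P_{\Z\times n\Z}(z,W)$, and put $r_j(z)=\limsup_n|c_{j,n}(z)|^{1/n}$. By Lemma \ref{signs}, the coefficients of $c_{j,n}$ have one sign when $j$ is odd and alternate when $j$ is even. Hence
\be\label{parity}
r_j(z)\le r_j(|z|)\quad(j\text{ odd}),\qquad r_j(z)\le r_j(-|z|)\quad(j\text{ even}).
\ee
For $z=e^{x+i\theta}$, write $P(z,w)=bw^{J}\prod_i(1-w_i/w)$ with $|w_1|\ge|w_2|\ge\cdots>0$. (If $b=0$ there is nothing to prove.) Then $c_{J-i,n}$ is $\pm b^n$ times the $i$th elementary symmetric function of $w_1^n,w_2^n,\dots$. Since $\limsup|\sum_l\alpha_l^n|^{1/n}=\max|\alpha_l|$ for any finite family, we get $r_{J-i}=|bw_1\cdots w_i|$. Jensen's formula now reads
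$$\phi(\theta)=\max_j\big(\log r_j(z)+jy\big).$$
Changing an optimal $j$ by one, so as to add or remove the root whose log-modulus is nearest to $y$, costs at most $|y-\log|w_0||$. So the maximum is attained to within this error by an index of each parity. Apply \eqref{parity} to both.
\end{proof}

\subsection{Counting zeros}

\begin{lemma}\label{finite}
$P$ has finitely many zeros on $\T_\xi$.
\end{lemma}

\begin{proof}
Otherwise the zeros contain an arc. Suppose first that $z$ is not constant on it. For all large $k$ the arc has a point over every $\theta$ modulo $2\pi/k$, so Lemma \ref{jensen} gives $\max\Phi_k=\Phi_k(0)=\Phi_k(\pi/k)$. The average of the last two numbers is $\Phi_{2k}(0)$. Iterating, $\max\Phi_k=\Phi_{2^rk}(0)$ for all $r$. By upper semicontinuity, the $\limsup$ of these Riemann sums is at most the mean of $\phi$, which is the mean of $\Phi_k$. Thus $\Phi_k$ is constant almost everywhere for all large $k$, and $\phi$ is a trigonometric polynomial almost everywhere. But on some arc $e^{2\phi}$ is an algebraic function of $z$, by Jensen's formula. So $\phi$ is constant.

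Hence the Fourier coefficients of $\log|P|$ on $\T_\xi$ vanish at the nonzero multiples of $(1,0)$. By a change of basis the same holds for every primitive $a$ such that $\zeta^a$ is not constant on the arc, that is, for all but at most one direction. The Laurent polynomial $|P|^2$ on $\T_\xi$ then has its exponents on a line. This is impossible, since its Newton polygon is $N-N$.
\end{proof}

\begin{lemma}\label{two}
$P$ has at most two zeros on $\T_\xi$, counted with their multiplicity as roots in $w$.
\end{lemma}

\begin{proof}
Fix $x$. Except at finitely many $\theta$, the log-moduli of the roots of $P(e^{x+i\theta},\cdot)$ are locally analytic functions $\lambda(\theta)$, nonconstant by Lemma \ref{finite}. So for all but countably many $y$, the zeros on $\T_\xi$, listed with multiplicity, lie at angles $\theta_i$ on analytic branches $\lambda_i$ with $v_i=|\lambda_i'(\theta_i)|>0$. Take such a $y$ first, and let $v_1$ be the smallest $v_i$.

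Near each zero, $\phi$ is a smooth function plus the corresponding terms $\max(\lambda_i,y)$. So $\phi''$ is a bounded function plus point masses $v_i$ at the $\theta_i$, and for small $\delta>0$,
$$\phi(\theta+\delta)+\phi(\theta-\delta)-2\phi(\theta)\ge\sum_iv_i(\delta-|\theta-\theta_i|)^+-C\delta^2 .$$
By Dirichlet's theorem we can let $k\to\infty$ so that every $\theta_i$ is within $o(1/k)$ of $\frac{2\pi}k\Z$. Put $\delta=\eps/k$ and sum over $\theta\in\frac{2\pi}k\Z$ modulo $2\pi$. Since $\phi$ is even,
$$2k\big(\Phi_k(\delta)-\Phi_k(0)\big)\ge\delta\Big(\sum v_i-C\eps-o(1)\Big).$$
Lemma \ref{jensen}, applied to the branch $\lambda_1$, bounds the left side by $\delta(2v_1+o(1))$. As $\eps$ is arbitrary, $\sum v_i\le2v_1$, and there are at most two zeros.

Now let $y$ be arbitrary, with $m$ zeros. Increasing and decreasing $\theta$ gives $2m$ arcs of roots. Along each, the log-modulus covers an interval on one side of $y$. By the first case each side is covered at most twice, so $2m\le4$.
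\end{proof}

\subsection{Nodes}

Near a zero $\zeta_0=(z_0,w_0)$ we use the coordinates $\alpha=\log(z/z_0)$ and $\beta=\log(w/w_0)$. Both are imaginary on the torus through $\zeta_0$.

\begin{lemma}\label{node}
If $P$ and its gradient vanish at $\zeta_0$, then $\zeta_0$ is a real node: it is real, and the quadratic part of $P$ there is definite.
\end{lemma}

\begin{proof}
By Lemma \ref{two}, $w_0$ is exactly a double root and $\zeta_0$ is the only zero on its torus. So $\zeta_0$ is real. By Weierstrass preparation, $P$ is a unit times
\be\label{weier}
(\beta-b(\alpha))^2-D(\alpha),
\ee
with $b,D$ real analytic and $D(0)=D'(0)=0$. If $D(\alpha)\le0$ for a small nonreal $\alpha$, the two roots and their conjugates are four zeros on one torus, which is impossible. So $D\not\equiv0$. If $D\sim c\alpha^r$, then $D$ is negative along $r$ arcs leaving $0$, and these must be real. Hence $r=2$ and $c<0$.
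\end{proof}

\begin{lemma}\label{numerator}
At a real node $\zeta_0$, the matrix $P(\zeta)K(\zeta)$ vanishes.
\end{lemma}

\begin{proof}
Add $\eps$ to the conductance from $u$ to $v$, periodically and in that direction only. In \eqref{weier} we get $D=c\alpha^2+c'\eps+O(|\alpha|^3+|\eps\alpha|+\eps^2)$, where $c'$ is a nonzero multiple of $\partial_\eps P(\zeta_0)$. If $c'\ne0$, then for one sign of $\eps$ the function $D$ has small nonreal zeros, again contradicting Lemma \ref{two}. So $\partial_\eps P(\zeta_0)=0$.

The lemma is clear if $\adj L(\zeta_0)=0$. Otherwise $\adj L(\zeta_0)=g\tilde g^t$, where $g,\tilde g$ are real null functions of $L$ with multipliers $\zeta_0,1/\zeta_0$. The vanishing just proved, at the nodes $\zeta_0$ and $1/\zeta_0$, says that
$$\tilde g(u)\,(g(u)-g(v))=0=g(u)\,(\tilde g(u)-\tilde g(v))\qquad\text{for all }u\sim v.$$
If $g\tilde g\ne0$ at some vertex, both functions are constant. Then $M\equiv0$ and $dg=0$, and we are done.

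If not, $g$ vanishes on the support of $\tilde g$ and on its neighbors. By the maximum principle this support has no finite component, so it contains a noncontractible cycle of $\G_1$. Twist $L(\zeta_0)$ by a factor $e^{i\theta}$ across a curve running alongside this cycle. Only edges with $g=0$ at both ends are affected, so $g$ remains a null vector. This gives a circle of zeros on one torus, contradicting Lemma \ref{finite}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{integrable}]
Near a node, $K=O(1/\dist)$ on $\T_\xi$ by the last two lemmas. Near any other zero we may assume that $P$ is a unit times $\beta-b(\alpha)$. The integral of $1/|P|$ over $\beta$ is then $O(|\log|\operatorname{Re}b(\alpha)||)$. This is integrable over $\alpha$, since $\operatorname{Re}b$ is analytic and not identically zero on the imaginary axis.

By Jensen's formula, $\phi(\theta)$ is a convex function of $y$ with bounded slope, differentiable at the given $y$ for all but finitely many $\theta$. So $\partial R/\partial y$ exists, and likewise $\partial R/\partial x$. Since $R$ is convex, it is differentiable.
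\end{proof}

\section{Measures on the torus}\label{torus}

Fix $\xi$. Let $\nu_n$ give a torus forest on $\G_n$ the probability $\wt(F)e^{n|\xi\cdot[F]|}/Z_n$.

\subsection{Partition function}

\begin{lemma}\label{mahler}
Uniformly over all positive conductances on the bonds of $\G_n$,
$$\log Z_n=\int_{\T_{n\xi}}\log|P_n|+O(n).$$
For the periodic conductances the integral is $n^2R(\xi)$.
\end{lemma}

\begin{proof}
Let $Y$ be the sum of the moduli of the monomials of $P_n$ on $\T_{n\xi}$. By Lemma \ref{signs} and \eqref{sum}, $Y=\sum_F\wt(F)(2+e^{n\xi\cdot q}+e^{-n\xi\cdot q})^k$. A torus forest has $O(n)$ cycles, so $\log Y=\log Z_n+O(n)$. Mahler's inequality \cite{Mahler} says that for a polynomial of degrees $d_1,d_2$, the sum $Y$ lies between $\exp\int\log|P_n|$ and $2^{d_1+d_2}$ times this number. Here $d_1,d_2=O(n)$. The last statement is the product formula for $P_n$.
\end{proof}

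The same inequality gives $R(\xi)\ge\max_{q\in N}\xi\cdot q-O(1)$. So $\sigma$ is finite on $N$, and every interior point of $N$ is $\nabla R(\xi)$ for some $\xi$.

\subsection{Concentration}

For a finite set $S$ of bonds, let $\fr_S(F)$ be the fraction of the $n^2$ translates of $S$ that are contained in $F$. From now on the size $n$ of the torus runs through the factorials, so that any fixed $k$ eventually divides it.

\begin{theorem}\label{concentration}
For each $S$ and $\eps>0$ there is $c>0$ such that, for large $n$,
$$\nu_n\big(|\fr_S-\det K^\xi_S|>\eps\big)\le e^{-cn^2}.$$
\end{theorem}

\begin{proof}
Let $A(\theta)$ be the $S\times S$ matrix with entries $K(e^{\xi+i\theta})_{e,e'}e^{i\theta\cdot(a-a')}$, for $\theta\in(\R/2\pi\Z)^2$. Its mean $\bar A$ is real and conjugate to $K^\xi_S$. Put $\pi_S=\det\bar A$. Let $A_k(\theta)$ be the average of $A$ over $\theta+\frac{2\pi}k\Z^2$. With $\|\cdot\|_1$ the trace norm,
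$$\eps_k:=\int\|A_k-\bar A\|_1\longrightarrow0 .$$
Indeed this is clear for trigonometric polynomials, $A$ is integrable by Theorem \ref{integrable}, and averaging contracts $L^1$.

Take $k$ large and $m=n/k$, and consider the $m^2$ disjoint translates $S+ka$ in $\G_n$. Multiply the conductance of each of their bonds $e$ by $1+u_e$. Let $U$ be the diagonal matrix of the $u_e$, with blocks $U_a$, and assume $|u_e|\le1/(2+2\|\bar A\|)$. The change multiplies $P_n$ by $\det(I+UK_n)$, where $K_n$ is the transfer current of $\G_n$ restricted to these bonds.

Fix a point of $\T_{n\xi}$ where $P_n\neq0$, and let $e^{\xi+i\theta}$ range over its $n^2$ roots of order $n$. After conjugation by a diagonal matrix, the $(a,a')$ block of $K_n$ is
$$n^{-2}\sum_\theta A(\theta)e^{ik\theta\cdot(a-a')}.$$
The Fourier transform in $a$ turns this into the direct sum of the $m^2$ matrices $A_k(\theta)$. So $K_n=(I\otimes\bar A)+B$, where $\|B\|_1$ has mean $m^2\eps_k$ over $\T_{n\xi}$. Put $X=I+U(I\otimes\bar A)$. Then $\|X^{-1}U\|\le1$, so $|\det(X+UB)|\le|\det X|e^{\|B\|_1}$. Lemma \ref{mahler}, applied before and after the change, gives
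\be\label{generating}
\E_{\nu_n}\prod_e\big(1+u_e1_{e\in F}\big)\le e^{m^2\eps_k+O(n)}\prod_a\det(I+U_a\bar A).
\ee
The determinants on the right are positive, since $U_a\bar A$ is real with norm less than $1$.

Now fix a small real $\tau\neq0$. On each translate independently, choose $u_e=\pm|\tau|^{1/|S|}$ uniformly subject to $\prod u_e=\tau$. The product of the $u_e$ over any nonempty proper subset of the translate has mean zero. Averaging \eqref{generating} therefore gives
$$\E_{\nu_n}(1+\tau)^{\#\{a\,:\,S+ka\subset F\}}\le e^{m^2\eps_k+O(n)}(1+\tau\pi_S)^{m^2}.$$
By Markov's inequality, with $\tau$ of each sign, the fraction of these translates lying in $F$ is within $\eps$ of $\pi_S$ except with probability
$$2\exp\big(m^2(-\eps|\tau|+O(\tau^2)+\eps_k)+O(n)\big).$$
Choose $|\tau|$ small and then $k$ large. Finally take a union bound over the $k^2$ cosets of $k\Z^2$.
\end{proof}

\section{Gibbs measures}\label{gibbs}

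\subsection{Patching}

Fix $\rho$ in the interior of $N$ and a sequence $\delta_n\to0$. Call a labelling \emph{flat} if $|h(f)-\rho\wedge p(f)|\le\delta_nn$ on the faces meeting $[0,n]^2$. Let $\A_n$ be the set of restrictions to $B_n$ of forests with a flat labelling. Under a measure of slope $\rho$, the forest has a flat complete labelling with probability tending to $1$, provided $\delta_n\to0$ slowly enough.

\begin{lemma}\label{patch}
There is a set of $o(n^2)$ bonds of $B_n$ such that each $\eta\in\A_n$ can be changed on this set into
\begin{itemize}
\item[(a)] a torus forest on $\G_n$ of class $n\rho+O(1)$;
\item[(b)] a pattern which, substituted into a given forest $F$ with a flat complete labelling, gives a forest equivalent to $F$.
\end{itemize}
\end{lemma}

\begin{proof}
We first join the heights, then choose the trunks, and then attach the remaining vertices.

Let $\eta$ come from a forest $F'$ with flat labelling $h'$, and take $\ell$ from Lemma \ref{polygon}. In case (a) let $h$ be the function \eqref{linear} for a nonzero $q=n\rho+O(1)$. In case (b) let $h$ be the labelling of $F$. Choose $r=o(n)$ with $r/(\delta_nn+1)\to\infty$, and let $Q$ be the boundary of $[2r,n-2r]^2$. Put $b(f)=c(\dist(p(f),Q)-c')^+$. We choose the constants so that $\ell\pm b$ are height functions and $b$ vanishes on adjacent faces that are separated by $Q$. Define
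$$h''=\lfloor\operatorname{median}(\ell-b,\,h',\,\ell+b)\rfloor$$
inside $Q$, and use the same formula with $h$ on the rest of $[0,n]^2$. At distance more than $r/2$ from $Q$ the median is $h'$ or $h$ itself. So $h''$ is a height function. It continues outside the square with periodic increments in (a), and as $h$ in (b).

Let $I$ be the set of vertices inside $Q$ and at distance more than $r$ from it. In (b) let $O$ be the corresponding set outside $Q$, and in (a) let $O$ be empty. The \emph{pieces} are the components of $F'$ restricted to $I$ and of $F$ restricted to $O$. Let the \emph{seam} be a connected subgraph with $o(n^2)$ edges containing every edge that does not have both ends in $I$ or both in $O$. In (b) we take it inside $B_n$.

Now choose new trunks. In (a) take the cycles that Lemma \ref{polygon} finds in the level lines of $h''$. In (b), each trunk $\Gamma_j(h)$ differs from $\Gamma_j(h'')$ in finitely many edges. As degrees are even, $\Gamma_j(h'')$ contains a bi-infinite path with the same two tails, and we take that path.

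A piece contains at most one root or one maximal segment of a labelled trunk, and not both. Since $h''$ equals $h'$ around $I$ and $h$ around $O$, the new trunks meet a piece in that segment or not at all. So in the union of the pieces and the new trunks, each component has at most one root or new trunk, and no other cycle is formed. In (b) this union joins the same pairs of ends as $F$.

Call a component \emph{anchored} if it has a root or a new trunk, or is infinite. Every unanchored component meets the seam, since otherwise it would be a finite rootless component of $F'$ or $F$. Add edges of the seam one at a time, each joining an unanchored component to another component. This ends with all components anchored, or with the whole seam in one unanchored component. The latter is impossible in (a), where the new cycles meet the seam. It is impossible in (b) if $M\equiv0$, since then an infinite piece meets the seam. In the remaining case add a root in the seam.
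\end{proof}

The maps in Lemma \ref{patch} are at most $e^{o(n^2)}$-to-one. They change weights by a factor $e^{o(n^2)}$ and frequencies by $o(1)$. Let $\A_n'\subset\A_n$ consist of the patterns with $|\fr_S-\det K^\xi_S|>\eps$. Part (a), Lemma \ref{mahler} and Theorem \ref{concentration} give, for every $\xi$ and some $c>0$,
\be\label{count}
\begin{aligned}
\log\wt(\A_n)&\le n^2\big(R(\xi)-\xi\cdot\rho+o(1)\big),\\
\log\wt(\A_n')&\le n^2\big(R(\xi)-\xi\cdot\rho-c+o(1)\big).
\end{aligned}
\ee

\begin{lemma}\label{upper}
An invariant measure $\mu$ with any slope $\rho$ has $\FE(\mu)\le\sigma(\rho)$.
\end{lemma}

\begin{proof}
Let $h$ be the complete labelling with slope $\rho$ that vanishes at a fixed face (with a random sign if $\rho=0$), and let $0<\lambda<1$. The function $\lambda\E h$ shows that $\lambda\rho$ is interior to $N$. Also $\lfloor\lambda h\rfloor$ is a labelling, flat for $\lambda\rho$ with probability tending to $1$. So \eqref{typical} and \eqref{count} give $\FE(\mu)\le R(\xi)-\lambda\xi\cdot\rho$. Let $\lambda\to1$.
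\end{proof}

\subsection{Existence}

By Theorem \ref{concentration} and invariance, $\nu_n(S\subset F)\to\det K_S^\xi$. So $\nu_n$ converges to an invariant determinantal measure $\mu^\xi$. It is a Gibbs measure on forests, because a local change preserving connections does not change $[F]$. It is mixing, by the Riemann--Lebesgue lemma. By Lemma \ref{structure} it has a nonrandom slope $\rho$, whose sign we choose so that $\xi\cdot\rho\ge0$.

Orient the cycles on the torus so that $\xi\cdot[F]\ge0$, tossing a coin in case of a tie. They are then the level lines of a height function $\tilde h$ on $\G$. Along a subsequence its increments converge jointly with $F$, and $\E[F]/n\to\tilde\rho$. In the limit,
$$\E\big(\tilde h(f+a)-\tilde h(f)\big)=\tilde\rho\wedge a,$$
and $\tilde h$ changes only across trunks, by at most $1$. Hence $|\tilde\rho\wedge a|\le|\rho\wedge a|$ for all $a$. So $\tilde\rho=\lambda\rho$ with $|\lambda|\le1$, and $\xi\cdot\tilde\rho\le\xi\cdot\rho$.

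Subadditivity of entropy gives $\log Z_n\le(n/k)^2\FE_k(\nu_n)+n\,\xi\cdot\E[F]$. Divide by $n^2$, and let $n$ and then $k$ tend to infinity. With Lemma \ref{upper} we obtain
$$R(\xi)\le\FE(\mu^\xi)+\xi\cdot\tilde\rho\le\sigma(\rho)+\xi\cdot\rho\le R(\xi).$$
Equality holds throughout. So $\FE(\mu^\xi)=\sigma(\rho)$, and $\xi$ attains the infimum defining $\sigma(\rho)$, that is, $\rho=\nabla R(\xi)$. This constructs $\mu_\rho=\mu^\xi$ for every interior $\rho$.

\subsection{Uniqueness}

Let $\mu$ be an invariant Gibbs measure with interior slope $\rho=\nabla R(\xi)$. Choose $\delta_n$ to suit both $\mu$ and $\mu^\xi$. Applying \eqref{typical} to $\mu^\xi$ gives
$$\log\wt(\A_n)\ge n^2\big(R(\xi)-\xi\cdot\rho-o(1)\big).$$
Suppose $F$ has a flat complete labelling. By Lemma \ref{patch}(b), the patterns on $B_n$ that give forests equivalent to $F$ have total weight at least $e^{-o(n^2)}\wt(\A_n)$. By the Gibbs property, the conditional probability of $\eta=F\cap B_n$, given the bonds outside $B_n$, is then at most $e^{o(n^2)}\wt(\eta)/\wt(\A_n)$. Summing over $\eta\in\A_n'$ and using \eqref{count},
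$$\mu(\A_n')\le o(1)+e^{o(n^2)}\,\frac{\wt(\A_n')}{\wt(\A_n)}\longrightarrow0 .$$
So $\fr_S\to\det K^\xi_S$ in probability. Taking expectations gives $\mu(S\subset F)=\det K_S^\xi$ for every $S$, and $\mu=\mu^\xi$.

Consider in particular the wired spanning forest measure, with the ghost identified with the boundary. It is invariant and Gibbs. By Wilson's algorithm \cite{BLPS} it is a single tree when $M\equiv0$, the random walk being recurrent. Otherwise the walk is almost surely killed, so every component has a root and is finite. In both cases the slope is $0$, so this measure is $\mu_0$. For $\rho\neq0$ the components are described by Lemma \ref{structure}.

\subsection{Boundary slopes}\label{boundary}

Let $\rho\in\partial N$. Let $\mu$ be a subsequential limit of $\mu_{\lambda\rho}$ as $\lambda\uparrow1$, taken jointly with the increments of the complete labellings. The limiting height $\tilde h$ has mean increments $\rho\wedge a$. The measure $\mu$ is invariant and Gibbs. Since $\FE$ is upper semicontinuous and $\sigma$ is concave and even, $\FE(\mu)\ge\sigma(\rho)$.

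It is also determinantal, by two general facts. The set of vectors of principal minors of complex matrices of a given size is closed \cite{LS}. A countable system of polynomial equations over $\C$, in countably many unknowns, is solvable if each finite subsystem is \cite{Lang}.

It remains to make the slope nonrandom. The inequalities for $\ell$ in Lemma \ref{polygon} are difference constraints with no solution, so some cycle violates them. Thus there is a simple closed curve on the torus, of class $a$, that meets $\G_1$ only in $r$ vertices and has $\rho\wedge a\ge r>0$. Almost surely, $\tilde h$ must then increase by $1$ at every vertex along every lift of this curve. So each such vertex lies on its own trunk, which crosses the lift there and does not meet it again.

The lifts cut the plane into strips of finite width. No trunk enters a strip and stays there forever. Indeed, only finitely many disjoint rays can cross a transversal of the strip, so the starting points of such rays in a given direction would form a stationary set that is bounded on one side. Thus in each strip the forest consists of finite rooted trees, and of trees that match the vertices of one side with those of the other.

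Let $\mu_\rho$ make the strips independent, each with its law under $\mu$. This is an invariant ergodic measure on forests, and it is determinantal with a block diagonal kernel. Its trunks are the crossing paths, and the mean increments of the height are unchanged, so its slope is $\rho$. Independence can only increase entropy, so $\FE(\mu_\rho)\ge\FE(\mu)$, and Lemma \ref{upper} gives $\FE(\mu_\rho)=\sigma(\rho)$.

Finally, an equivalent forest changes only finitely many trunks, say $t$. These must cross each lift at the $t$ vertices left free by the others, one each and in the same order as before. So the change preserves the connections in each strip, and can be made one strip at a time. Hence $\mu_\rho$ inherits the Gibbs property from $\mu$. This completes the proof of Theorem \ref{main}. \hfill$\square$

For the staircases in the introduction the lifts are the lines $i+j=k$. There the connections in a strip determine all of its edges, so no local change is possible.

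\section{Harnack property and edge correlations}

We prove Theorem \ref{harnack}. The symmetry follows from $L(1/\zeta)=L(\zeta)^t$. By Lemma \ref{two}, we need only exclude two distinct real zeros on one torus. These would give two vanishing factors of $P_2(z^2,w^2)=\prod P(\pm z,\pm w)$ at one point. The quadratic part of $P_2$ there would be a product of real linear forms, contradicting Lemma \ref{node}.

At a nonreal zero, say with $z_0$ nonreal, the curve is a graph $\beta=b(\alpha)$. By Lemma \ref{two}, $\operatorname{Re}b$ is injective on each short vertical segment near $0$. By continuity it is monotone in the same direction on all of them. So the harmonic function $\operatorname{Im}b'$ does not change sign, and by the maximum principle it does not vanish. Thus $|P|$ is comparable to the distance from the zero on $\T_\xi$.

Near a nonreal zero or a node, the derivatives of $K$ of order $j$ are therefore $O(\dist^{-1-j})$. Cut out disks of radius $1/r$ smoothly and integrate by parts twice. This shows that the Fourier coefficients of $K$ on $\T_\xi$ at distance $r$ are $O(1/r)$. If $\T_\xi$ has no zeros, they decay exponentially. The covariance of two distinct edges is $-K^\xi_{e,e'}K^\xi_{e',e}$, in which the factors $e^{\pm\xi\cdot(a-a')}$ cancel. It is $O(r^{-2})$ in the first case and exponentially small in the second.

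It remains to match these cases with slopes. The derivative $\partial R/\partial y$ is the mean over $\theta\in(0,\pi)$ of the winding number of $P(e^{x+i\theta},\cdot)$ on $|w|=e^y$. This integer is constant, except for a jump of $\pm1$ at a zero with $z$ nonreal. The same holds with the variables exchanged. So $\nabla R(\xi)\notin\Z^2$ exactly when $\T_\xi$ has nonreal zeros.

The only case left is a real zero that is not a node, say a simple root in $w$. Its log-modulus $\lambda(\theta)$ is even and nonconstant, so it lies on one side of $y$. Moving $y$ slightly to the other side gives a torus without zeros. There $\nabla R$ is an integer point, and by continuity it is the same one. So the measure is unchanged and the decay is exponential. \hfill$\square$

\section{Open question}

On $\partial N$ the Gibbs property does not determine the measure, and in Section \ref{boundary} we passed to a subsequence. Do the measures $\mu_\rho$ converge as $\rho$ approaches a boundary point along a ray, and is the limit always ergodic?

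\end{document}
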